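# A short proof of Saito's theorem on graded ramification groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saito proved that the graded quotients of the logarithmic ramification filtration are killed by the residue characteristic, and that their characters are described by differential forms. We give a short proof that treats all rational indices and both characteristics at once. The key step glues the identity of a presentation of $\mathcal O_L$ to an $L$-rational point of its tubular neighbourhood. The resulting automorphism lifts a translation of the tangent space.

## 1. Introduction

Let $K$ be a complete discrete valuation field with uniformizer $\pi$ and residue field $F$ of characteristic $p>0$. Let $\bar K$ be a separable closure, with residue field $\bar F$ and valuation $v$ normalized by $v(\pi)=1$. For rational $r>0$, let $G_K^r\subset G_K$ be the logarithmic ramification group of Abbes and Saito [AS1]. Put
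$$G_K^{r+}=\overline{\bigcup_{s>r}G_K^s},\qquad \mathrm{Gr}^rG_K=G_K^r/G_K^{r+}.$$

**Theorem 1.** *For every rational $r>0$, the group $\mathrm{Gr}^rG_K$ is abelian and killed by $p$.*

Suppose now that $F$ is finitely generated over a perfect field $k$. Let $\mathfrak m^r$ and $\mathfrak m^{r+}$ be the subsets of $\bar K$ defined by $v\ge r$ and $v>r$. Put
$$\Omega_F(\log)=\bigl(\Omega^1_{F/k}\oplus(F\otimes K^\times)\bigr)/(d\bar a-\bar a\otimes a:\ a\in\mathcal O_K^\times),$$
and regard $\Theta^{(r)}=\mathrm{Hom}_F(\Omega_F(\log),\mathfrak m^r/\mathfrak m^{r+})$ as a vector group over $\bar F$. Abbes and Saito [AS2, (5.12.1)] define a canonical surjection
$$\rho:\pi_1(\Theta^{(r)})^{\rm ab}\to\mathrm{Gr}^rG_K,$$
which we recall in §5. Let $\pi_1(\Theta^{(r)})^{\rm alg}$ be the quotient of the source that classifies étale isogenies.

**Theorem 2.** *For every rational $r>0$, the map $\rho$ factors through $\pi_1(\Theta^{(r)})^{\rm alg}$. It therefore induces a canonical injection*
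$$\mathrm{Hom}(\mathrm{Gr}^rG_K,\mathbf F_p)\hookrightarrow \mathrm{Hom}_{\bar F}\bigl(\mathfrak m^r/\mathfrak m^{r+},\ \Omega_F(\log)\otimes\bar F\bigr).$$

These are Theorems 1 and 2 of [S2].

### Previous proofs

Commutativity is due to Abbes and Saito [AS2]. Saito proved both theorems in equal characteristic [S1], using the groupoid structure of a self-product. He proved them in mixed characteristic [S2] using functors attached to infinitesimal deformations of field embeddings, a transitivity theorem for these functors, and Schur's lemma. That proof also requires reductions to integral $r$ and to finitely generated residue fields. Xiao [X] proved Theorem 1 independently, using $p$-adic differential equations.

The simplest later proofs I know are the two in [S3]. They concern the non-logarithmic filtration, which determines the logarithmic one after log smooth base change.

- The first proves that the graded quotients are killed by $p$. It establishes functoriality for tangentially dominant extensions and reduces to a perfect residue field.
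- The second also gives the isogeny, by lifting the generic translation. It uses Néron desingularization and a reduction to integral $r$, and then compares a field extension with a deformation of it over a larger local field.

I have not been able to consult Saito's monograph on ramification groups, so the comparison here is with these papers.

### What is new

The new ingredient is Lemma 3, which constructs the lift of a translation directly, inside one fixed presentation of $\mathcal O_L$. No deformed extensions or different presentations have to be compared. The only change of ground field is unramified. There is no reduction to integral $r$, or to a perfect or finitely generated residue field.

The strategy of lifting translations comes from [S3], and Lemma 4 is a variant of the criterion used there. Step 1 of §4 is a pointwise counterpart of Saito's observation that the deformed extension becomes isomorphic to the original one after an unramified extension.

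Our proof of Theorem 1 uses from ramification theory only the definition of the filtration and the fact that $G_K^r$ lies in wild inertia. In particular, it proves commutativity and the étaleness of the relevant covering, for which [S2] relies on [AS2]. Theorem 2 additionally uses the construction of $\rho$ and the standard description of the characters of $\pi_1^{\rm alg}$, both of which enter its statement.

## 2. Charts and tubes

This section recalls definitions and standard facts. Let $C$ be the completion of $\bar K$, with valuation ring $\mathcal O_C$ and maximal ideal $\mathfrak m_C$. Let $L\subset\bar K$ be a finite extension of $K$, of degree $d$, ramification index $e$ and residue field $E$. Put
$$\Lambda=\mathcal O_K[T,U^{\pm1}]/(T^e-\pi U).$$

A **chart** of $L$ is a complete Noetherian local ring $A$, formally smooth over $\Lambda$ for its maximal-adic topology, together with a surjection of $\mathcal O_K$-algebras
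$$x:A\to\mathcal O_L$$
such that $\varpi=x(T)$ is a uniformizer. Write $I=\ker x$. A **standard chart** is obtained by choosing generators $\varpi,x_1,\dots,x_N$ of the $\mathcal O_K$-algebra $\mathcal O_L$ and completing $\Lambda[X_1,\dots,X_N]$ at the corresponding maximal ideal.

The ring $\Lambda$ is regular, since $\Lambda/T=F[U^{\pm1}]$ and $\Lambda[1/T]=K[T^{\pm1}]$. Hence $A$ is regular, and $I$ is generated by a regular sequence $f_1,\dots,f_n$. Since $\mathrm{gr}_IA=\mathcal O_L[f_1,\dots,f_n]$, the ring $A$ is free of rank $d$ over $\mathcal O_K[[f_1,\dots,f_n]]$.

Choose $c\in\bar K$ with $v(c)=r$. The **tube** $X^r$ is the $C$-affinoid space with algebra
$$B=A\otimes_{\mathcal O_K[[f]]}C\langle t_1,\dots,t_n\rangle,\qquad f_i=ct_i.$$
Its points are
$$X^r(C)=\{z\in\mathrm{Hom}_{\mathcal O_K}(A,\mathcal O_C):\ z(I)\subset c\,\mathcal O_C\}.$$
The same description holds for points with values in any reduced $C$-affinoid algebra, with $\mathcal O_C$ replaced by its ring of power-bounded elements.

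The tube is finite flat of degree $d$ over the unit polydisc. Its fibre over $t=0$ consists of the $d$ distinct points $\sigma x$, for $\sigma\in\mathrm{Hom}_K(L,\bar K)$. Thus it is generically étale over the polydisc, and is reduced and equidimensional.

For a standard chart, $X^r$ is the affinoid of [AS1, §3.2], with $\varpi$ as the only logarithmic generator. The filtration is defined so that $\sigma\mapsto\sigma x$ induces a bijection
$$\mathrm{Hom}_K(L,\bar K)/G_K^r\ \xrightarrow{\ \sim\ }\ \pi_0(X^r).\tag{1}$$
The group $G_K^r$ lies in wild inertia [AS1, Proposition 3.15].

Let $B^\circ\subset B$ be the ring of power-bounded elements, and put $\tilde X^r=\mathrm{Spec}(B^\circ/\mathfrak m_CB^\circ)$. We use two general facts of rigid geometry.

**(R1)** The ring $B^\circ$ is the integral closure of $\mathcal O_C\langle t\rangle$ in $B$. The scheme $\tilde X^r$ is reduced, and the map
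$$\theta:\tilde X^r\to V:=\mathrm{Spec}\,\bar F[t_1,\dots,t_n]$$
is finite. The reduction map $X^r(C)\to\tilde X^r(\bar F)$, written $z\mapsto\tilde z$, is functorial and surjective, and induces a bijection on connected components. See [BGR, §§6.3, 7.1.5] and [AS1, §4].

**(R2)** The fibres of the reduction map of a reduced equidimensional $C$-affinoid are connected [B, Satz 6.1].

## 3. Two lemmas

**Lemma 3 (gluing).** *Let $(A,x)$ be a chart and $m\ge1$ an integer. Let $y:A\to\mathcal O_L$ be an $\mathcal O_K$-homomorphism such that*
$$y\equiv x\pmod\varpi,\qquad y(T)\equiv\varpi\pmod{\varpi^2},\qquad y(f_i)=\varpi^m x(g_i)$$
*for some $g_i\in A$. Then there is an $\mathcal O_K$-automorphism $\varphi$ of $A$ which preserves the ideal $J=I+T^mA$ and satisfies*
$$x\circ\varphi=y,\qquad \varphi(f_i)\equiv f_i+T^mg_i\pmod{TI}.\tag{2}$$

*Proof.* The ideal $I$ is prime and does not contain $T$, so $TA\cap I=TI$. Therefore
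$$A/TI=(A/TA)\times_E\mathcal O_L.$$
The projection $A\to A/TA$ and the map $y$ agree in $E$. They glue to a local homomorphism $\psi:A\to A/TI$.

Choose $w\in1+TA$ with $x(w)=y(T)/\varpi$. The map $\Lambda\to A$ given by $T\mapsto wT$ and $U\mapsto w^eU$ lifts $\psi|_\Lambda$. By formal smoothness and completeness [St, Tag 07NJ], it extends to a lift $\varphi:A\to A$ of $\psi$. Then $x\circ\varphi=y$. Moreover $\varphi$ induces the identity on each $T^jA/T^{j+1}A$, so it is an automorphism.

The element $\varphi(f_i)-f_i-T^mg_i$ lies in $TA$ and is killed by $x$. Hence it lies in $TI$, which proves (2). Together with $\varphi(T^m)=w^mT^m$, this gives $\varphi(J)+TJ=J$. Nakayama's lemma gives $\varphi(J)=J$. ∎

**Lemma 4.** *Let $V$ be a vector group over $\bar F$, let $\theta:Y\to V$ be a connected finite étale covering, and let $o\in\theta^{-1}(0)$. Suppose that for each $y$ in a Zariski dense subset $\Sigma\subset Y(\bar F)$ there is a morphism $\tau_y:Y\to Y$ with*
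$$\tau_y(o)=y,\qquad \theta\circ\tau_y=\theta+\theta(y).$$
*Then $Y$ has the structure of a commutative algebraic group, with origin $o$ and killed by $p$, for which $\theta$ is a homomorphism.*

*Proof.* Consider the finite étale covering
$$Z=\{(y_1,y_2,y_3)\in Y^3:\ \theta(y_3)=\theta(y_1)+\theta(y_2)\}\longrightarrow Y\times Y.$$
Let $Z^\circ$ be the connected component of $(o,o,o)$. It is smooth, hence irreducible.

The first projection $Z^\circ\to Y$ has the section $y\mapsto(y,o,y)$. Its generic fibre is connected and has a rational point, so it is geometrically connected. Hence the fibre $Z^\circ_y$ is connected for all $y$ in a dense open set [St, Tags 04KV, 055G]. Choose such a $y$ in $\Sigma$.

Both $Z^\circ_y$ and the graph of $\tau_y$ are connected components of $Z_y$ containing $(y,o,y)$, so they coincide. Thus $Z^\circ\to Y\times Y$ has degree one. It follows that $Z^\circ$ is the graph of a morphism $\mu:Y\times Y\to Y$ which lifts addition and satisfies $\mu(y,o)=y$.

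Two lifts through $\theta$ of a map from a connected variety are equal if they agree at one point. Evaluating at $o$ therefore shows that $\mu$ is commutative and associative, and that the $p$-fold sum $y\mapsto py$ is the constant map $o$. The morphism $y\mapsto(p-1)y$ provides inverses. ∎

## 4. A component of the reduced tube is an isogeny

**Proposition 5.** *Let $L/K$ be finite Galois, let $(A,x)$ be a chart, and let $r>0$ be such that $m=er$ is an integer. Assume:*

$(*)$ *The $d$ points $\sigma x$ have distinct reductions in $\tilde X^r$.*

*Let $Y$ be the connected component of $\tilde x$ in $\tilde X^r$. Then $Y$ is a commutative algebraic group, with origin $\tilde x$ and killed by $p$, and $\theta:Y\to V$ is an étale isogeny.*

*Proof.* Write $X=X^r$, and let $X^\circ$ be the connected component of $x$. Take $c=\varpi^m$; changing $c$ only rescales $V$.

We may assume that $F$ is separably closed. Indeed, let $K'\subset C$ be the completed maximal unramified extension of $K$. The local factor of $A\otimes_{\mathcal O_K[[f]]}\mathcal O_{K'}[[f]]$ determined by $x$ is a chart of $LK'/K'$. Its tube is an open and closed part of $X$ containing $x$. So $e$, $Y$ and $\theta|_Y$ are unchanged, and $(*)$ still holds.

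Now $E$ is infinite, and $\bar F/F$ is purely inseparable.

**Step 1. There are many $L$-rational points.** By $(*)$, some $b\in B^\circ$ takes distinct values modulo $\mathfrak m_C$ at the points $\sigma x$. Let $H$ be its characteristic polynomial over $C\langle t\rangle$, and let $\Delta$ be the discriminant of $H$. By integrality, $H$ has coefficients in $\mathcal O_C\langle t\rangle$. By the choice of $b$, the value $\Delta(0)$ is a unit.

The usual trace argument gives $\Delta B^\circ\subset\mathcal O_C\langle t\rangle[b]$. Hence
$$B^\circ[1/\Delta]\simeq\mathcal O_C\langle t\rangle[1/\Delta][S]/(H(S)).$$
So $\theta$ is finite étale over the open neighbourhood $V_0=\{\tilde\Delta\ne0\}$ of $0$. Also, if $a\in\mathcal O_C^n$ and $\tilde a\in V_0$, then the fibre $X_a$ has $d$ points, and reduction maps them bijectively onto $\theta^{-1}(\tilde a)$.

The group $G_L$ fixes $c$ and acts trivially on $\bar F$. It therefore acts on $\theta^{-1}(V_0)$ by automorphisms over $V_0$. Since $L/K$ is Galois, it fixes every point over $0$. Since $V_0$ is connected, the whole action is trivial.

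Consequently, if $a\in\mathcal O_L^n$ and $\tilde a\in V_0$, then $G_L$ fixes every point of $X_a$. These are the points of an étale $L$-algebra, so they are $L$-rational. We conclude that every point of
$$\Sigma=Y\cap\theta^{-1}(V_0\cap E^n)$$
is the reduction of a point $y:A\to\mathcal O_L$ of $X^\circ$.

**Step 2. Each such point lifts a translation.** For every $z\in X^\circ(C)$ we have
$$z\equiv x\pmod{\mathfrak m_C},\qquad z(T)/\varpi\equiv1\pmod{\mathfrak m_C}.\tag{3}$$
The first congruence holds because $z$ modulo $\mathfrak m_C$ factors through an $F$-embedding $E\to\bar F$, and there is only one. It implies
$$(z(T)/\varpi)^e=z(U)/x(U)\equiv1\pmod{\mathfrak m_C}.$$
Thus the reduction of the function $T/\varpi$ takes finitely many values on the connected scheme $Y$. It is therefore constant, equal to its value $1$ at $\tilde x$. This proves (3).

Let $y$ be one of the points found in Step 1, with $t(y)=a\in\mathcal O_L^n$. Choose $g_i\in A$ with $x(g_i)=a_i$. By (3), Lemma 3 applies to $y$ and gives an automorphism $\varphi$.

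Since $v(z(T))=1/e$, the tube is equally defined by the condition $z(J)\subset c\,\mathcal O_C$. As $\varphi(J)=J$, the map $z\mapsto z\circ\varphi$ is an automorphism of the affinoid $X$. It sends $x$ to $y$, so it preserves $X^\circ$. For $z\in X^\circ(C)$, (2) and (3) give
$$t_i(z\circ\varphi)\equiv t_i(z)+\Bigl(\frac{z(T)}{\varpi}\Bigr)^m z(g_i)\equiv t_i(z)+a_i\pmod{\mathfrak m_C}.$$
Its reduction is thus an automorphism $\tau_{\tilde y}$ of $Y$ with
$$\tau_{\tilde y}(\tilde x)=\tilde y,\qquad\theta\circ\tau_{\tilde y}=\theta+\theta(\tilde y).$$

**Step 3. Conclusion.** Over $V_0$, the scheme $Y$ is a nonempty finite étale covering, so it has a point over every $\alpha\in V_0\cap E^n$. By Step 2, translation by $\alpha$ lifts to an automorphism of $Y$. Hence $Y$ is also étale over $V_0+\alpha$.

These translates cover $V$: for $\beta\in V(\bar F)$, the nonempty open set $V_0\cap(\beta-V_0)$ meets the dense set $E^n$. So $Y\to V$ is finite étale. The set $\Sigma$ is the inverse image of a dense set under this open map, so it is dense in $Y$. Lemma 4 completes the proof. ∎

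## 5. Proofs of the theorems

Fix a rational $r>0$. Let $\mathcal L$ be the set of finite Galois extensions $L\subset\bar K$ of $K$ that are fixed by $G_K^{r+}$ and satisfy $e_{L/K}\,r\in\mathbf Z$.

**Lemma 6.** *Every finite Galois extension fixed by $G_K^{r+}$ is contained in a member of $\mathcal L$.*

*Proof.* Choose a multiple $q$ of $p$ such that $qr$ is an integer greater than $2$. Let $M=K(\lambda)$, where $\lambda$ is a root of the separable Eisenstein polynomial $T^q-\pi T-\pi$. Its ramification index is $q$. It suffices to show that $G_K^r$ acts trivially on $\mathrm{Hom}_K(M,\bar K)$, since we may then take the compositum with the Galois closure of $M$.

Use the standard chart with the single generator $\lambda$, for which $I=(U-1-T)$. In the coordinate $u=T/\lambda$, the tube is given by $v(g(u))\ge r$, where
$$g(u)=(1+\lambda)u^q-\lambda u-1.$$
The roots $u_i$ of $g$ are units. Since $p\mid q$,
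$$\sum_{j\ne i}v(u_i-u_j)=v(g'(u_i))=1/q.$$
In particular $v(u_i-u_j)\le1/q$ for $i\neq j$.

Let $u$ be a point of the tube and $u_i$ a nearest root. Then $v(u-u_j)\le v(u_i-u_j)$ for $j\ne i$, so
$$v(u-u_i)\ge r-1/q>1/q.$$
The tube thus lies in $q$ disjoint closed discs, one around each root. The roots lie in distinct components, and (1) gives the claim. ∎

### Proof of Theorem 1

Let $L\in\mathcal L$ and take a standard chart. We first check $(*)$. By (1), for $s>r$ each component of $X^s$ contains exactly one of the points $\sigma x$. These decompositions are compatible as $s$ varies. Hence the subspace
$$\{|t|<1\}=\bigcup_{s>r}X^s\subset X^r$$
is a disjoint union of $d$ open and closed pieces, each containing one $\sigma x$. The fibre of the reduction map through $\sigma x$ lies in this subspace and is connected by (R2). This proves $(*)$, so Proposition 5 applies.

The group $G_K^r$ lies in wild inertia, so it acts trivially on $\bar F$ and on $V$. By (1), it preserves $Y$. An automorphism of $Y$ over $V$ is determined by the image of $\tilde x$, so it is a translation by an element of $\ker(\theta|_Y)$. We obtain a homomorphism
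$$G_K^r\to\ker(\theta|_Y),\qquad\sigma\mapsto\widetilde{\sigma x}.$$
By $(*)$, its kernel is $G_K^r\cap G_L$. Thus the image of $G_K^r$ in $\mathrm{Gal}(L/K)$ is abelian and killed by $p$. By Lemma 6, $\mathrm{Gr}^rG_K$ is the inverse limit of these images. ∎

### Proof of Theorem 2

We recall the definition of $\rho$ from [AS2, §5], in order to see that it is made with a chart. We use the scheme notation of [S2, §1]. The original uses formal completions, which our definition of a chart also allows.

Let $R=W(k)$ if $K$ has characteristic $0$, and $R=k$ otherwise. Let $L$ be a finite Galois extension fixed by $G_K^{r+}$. The construction presents $\mathrm{Spec}\,\mathcal O_L\to\mathrm{Spec}\,\mathcal O_K$ as the pullback of a finite flat map $Q_0\to P_0$ of smooth $R$-schemes. These carry $R$-smooth divisors with local equations $T$ and $T_0$ respectively. The equations pull back to uniformizers $\varpi$ and $\pi$, and $T_0=\epsilon T^e$ for a unit $\epsilon$. Working near the images of the closed points, one sets
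$$P=(P_0\times_R\mathcal O_K)[U_0^{\pm1}]/(T_0-\pi U_0),\qquad Q=Q_0\times_{P_0}P.$$

The scheme $P$ is smooth over $\mathcal O_K$ and has a tautological section, whose inverse image in $Q$ is $\mathrm{Spec}\,\mathcal O_L$. The data are chosen so that the conormal module of this section reduces to $\Omega_F(\log)$. So if $f_1,\dots,f_n$ are local coordinates along the section, the functions $t_i=f_i/c$ give linear coordinates on $\Theta^{(r)}$.

The covering of $\Theta^{(r)}$ attached to $L$ is the closed fibre of the normalized integral model of the tube $\{v(f_i)\ge r\}$ in $Q$, that is, the reduction of this tube. It is finite étale, and its fibre over $0$ is $\mathrm{Hom}_K(L,\bar K)$. The map $\rho$ is defined by requiring that, for every $L$, the monodromy action of $\gamma$ on this fibre be the Galois action of $\rho(\gamma)$.

Now substitute $U=U_0/\epsilon$. This gives
$$Q=Q_0\times_{\mathrm{Spec}\,R[T]}\mathrm{Spec}\,\Lambda.$$
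The scheme $Q_0$ is smooth over $R[T]$ along its smooth divisor $T=0$. Hence the completed local ring of $Q$ at the closed point of $\mathrm{Spec}\,\mathcal O_L$ is a chart. For this chart, the covering above is $\tilde X^r\to V=\Theta^{(r)}$, and the description of its fibre over $0$ is condition $(*)$.

Let $\gamma$ lie in the kernel of $\pi_1(\Theta^{(r)})^{\rm ab}\to\pi_1(\Theta^{(r)})^{\rm alg}$, and let $L\in\mathcal L$. By Proposition 5, $Y\to\Theta^{(r)}$ is an étale isogeny, so $\gamma$ fixes $\tilde x$. Thus $\rho(\gamma)$ acts trivially on $L$. Lemma 6 gives $\rho(\gamma)=1$, which is the required factorization.

Finally, pulling back the Artin–Schreier isogeny along linear forms identifies $\mathrm{Hom}(\pi_1(\Theta^{(r)})^{\rm alg},\mathbf F_p)$ with the dual vector space of $\Theta^{(r)}$ [Se, §8.3]. This dual is $\mathrm{Hom}_{\bar F}(\mathfrak m^r/\mathfrak m^{r+},\Omega_F(\log)\otimes\bar F)$. Since $\rho$ is surjective, composition with $\rho$ gives the stated injection. ∎

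### Remark: the non-logarithmic filtration

The same argument shows that the non-logarithmic graded quotients are $\mathbf F_p$-vector spaces for $r>1$. This is [S3, Theorem 4.3.1] for complete $K$.

Take $\Lambda=\mathcal O_K[T]$. The standard tubes are then those of [AS1, §3.1], and the groups of index $r>1$ lie in wild inertia [AS1, Proposition 3.7]. Three changes are needed.

1. In Lemma 3, omit the assignment for $U$.
2. In Step 2, let $U\in A^\times$ be a lift of $\varpi^e/\pi$. Since $T^e-\pi U\in I$ and $r>1$, we still have $(z(T)/\varpi)^e\equiv z(U)/x(U)\pmod{\mathfrak m_C}$ on the tube, which is all that is used.
3. In Lemma 6, the non-logarithmic tube of index $r$ is the logarithmic tube of index $r-1$, so take $q(r-1)>2$.
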